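\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\must}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\may}[1]{\stackrel{#1}{\dashrightarrow}}
\newcommand{\weak}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\aft}[2]{{#1}{\cdot}{#2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\refs}{\sqsubseteq}
\newcommand{\Rel}{\mathcal{S}}
\newcommand{\pc}{\,|\,}

\begin{document}

\title{Modal Interface Automata by Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main results on L\"uttgen and Vogler's Modal Interface Automata
(MIA) say that refinement is a precongruence for parallel composition,
conjunction and disjunction, and that the latter two operators yield
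greatest lower and least upper bounds. For parallel composition and
conjunction, the original proofs go through the operational rules
repeatedly, separating inputs, outputs and internal steps.

This article gives a simpler proof of the same statements for the same
operators. We send every unaccepted input to a top state and collect
weak transitions into successor sets. Refinement then becomes a
simulation that treats all labels alike, and both conjunction and
parallel composition are described by Cartesian products of successor
sets. The conjunction theorem reduces to projection and pairing, and
the compositionality theorem to the fact that a simulation preserves
reachability of the top state.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An interface theory lets designers reason about a concurrent system
before its components have been built. Two properties make this
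possible: refining one component must refine the whole system, and
several requirements on one component must be expressible as a single
interface. De~Alfaro and Henzinger's \emph{Interface Automata}
(IA)~\cite{dH05} have the first property but cannot demand outputs.
Larsen, Nyman and W\k{a}sowski~\cite{LNW07} therefore combined IA with
the may- and must-transitions of Modal Transition Systems~\cite{Lar90},
at the price of compositionality. L\"uttgen and Vogler's \emph{Modal
Interface Automata} (MIA)~\cite{LV13} have both properties, while
permitting nondeterminism, internal actions and disjunctive
must-transitions.

Two theorems carry the weight of that theory: conjunction is the
greatest lower bound~\cite[Thm.~4.7]{LV13}, and parallel composition is
compositional~\cite[Thm.~4.14]{LV13}. Both operators build a product and
then delete states, and both original proofs do their main work twice. A
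first case analysis shows that the relevant states are not deleted, by a
witness lemma for conjunction and by an induction on error paths for
parallel composition. A second one checks a refinement relation. Later
theories change the model and establish their own versions of the
theorems~\cite{LVF15,BFLV16,FL19}; we know of no simpler proof, there or
elsewhere, of the statements considered here.

The present article rests on the following observation. Suppose that
every unaccepted input leads to a fresh state~$\top$. A state~$p$ then
has exactly one must-transition for each input, and the refinement
condition for it has the same form as the condition for
\emph{may}-transitions. Thus, for suitable successor sets $\aft{p}{x}$,
one simulation clause covers inputs, outputs and internal steps
(cf.\ Sec.~\ref{sec:mia}). Moreover, both operators step from a pair
$(p,q)$ into the set
\[
  \aft{p}{x}\times\aft{q}{x}.
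\]
In a conjunction, a component~$\top$ imposes no constraint; in a
parallel composition, it signals a communication failure. One simulation
step now yields both the survival of states and the refinement relation.

The ingredients have precedents. Closest in spirit is the
error-completion of Tripakis et al.~\cite{TSBL13}, which replaces
game-based composition and refinement by standard ones for relational
interfaces. Unspecified inputs are sent to a chaotic or universal state
in~\cite{BRT04,LNW07,BFLV16}, and Janssen~\cite{Jan20} represents them
by a top element that is neutral for conjunction. Errors are kept
explicit instead of being pruned in~\cite{CCJK12,BV12,FL19}. Treating
weak transitions as single steps is standard~\cite{Mil89}. Conjunction
as a pruned product appears in~\cite{BCK11}, and our argument that pairs
with a common refinement are never deleted is the witness idea
of~\cite{LV13}.

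Our contribution is to show that completion gives exact product
descriptions of the MIA-operators (Lemmas~\ref{lem:and}
and~\ref{lem:moves}), after which the two theorems need no case
distinction between inputs, outputs and~$\tau$. In
Sec.~\ref{sec:ops} we prove all three claims announced in~\cite{LV13}
as its main contribution: (i)~refinement is a precongruence for all
three operators; (ii)~$\wedge$ and~$\vee$ are greatest lower and least
upper bound; and (iii)~IA embeds homomorphically into MIA. We take the
definitions from~\cite{LV13}, but use no result from there or from any
other source. State sets and alphabets may be infinite.

\section{Completion and Simulation for Modal Interface Automata}
\label{sec:mia}

We first recall the model and its refinement preorder, and then bring
the preorder into the form used in our proofs.

\subsection{Modal Interface Automata}

\begin{defi}[Modal Interface Automaton~\cite{LV13}]
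A \emph{MIA} consists of a state set~$P$, disjoint sets~$I$ of inputs
and~$O$ of outputs with $\tau\notin A=I\cup O$, \emph{must-transitions}
$p\must{a}P'$ with $a\in A$ and $\emptyset\neq P'\subseteq P$, and
\emph{may-transitions} $p\may{\alpha}p'$ with $\alpha\in A\cup\{\tau\}$
and $p'\in P$. These are subject to:
\begin{enumerate}[({M}1)]
\item $p\must{a}P'$ and $p'\in P'$ imply $p\may{a}p'$;
\item for $i\in I$, each state~$p$ has at most one $i$-must-transition,
  and $p\may{i}p'$ implies $p\must{i}P'$ for some $P'\ni p'$.
\end{enumerate}
We say that~$p$ \emph{accepts}~$i\in I$ if it has an
$i$-must-transition.
\end{defi}

\noindent
Throughout, $i$ is an input and~$o$ an output. We write
$p\weak{\eps}p'$ if zero or more $\tau$-may-transitions lead from~$p$
to~$p'$, and $p\weak{\alpha}p'$ if $p\weak{\eps}p''\may{\alpha}p'$ for
some~$p''$. Further, $\hat\tau=\eps$ and $\hat a=a$. For a
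relation~$\Rel$ and sets~$X,Y$, let
\[
  X\le_\Rel Y \quad\text{if}\quad
  \forall u{\in}X\;\exists v{\in}Y.\ (u,v)\in\Rel .
\]

\begin{defi}[MIA-Refinement~\cite{LV13}]
\label{def:ref}
Given MIAs~$P,Q$ with the same inputs and the same outputs, call
$\Rel\subseteq P\times Q$ a \emph{refinement relation} if every
$(p,q)\in\Rel$ satisfies:
\begin{enumerate}[(i)]
\item if $q\must{a}Q'$, then $p\must{a}P'$ for some $P'\le_\Rel Q'$;
\item if $p\may{\alpha}p'$ and $\alpha\in O\cup\{\tau\}$, then
  $q\weak{\hat\alpha}q'$ for some~$q'$ with $(p',q')\in\Rel$.
\end{enumerate}
The union of all refinement relations, itself a refinement relation, is
denoted by~$\refs$.
\end{defi}

\subsection{Refinement as Simulation}

\begin{defi}[Completion]
The \emph{completion} of a MIA~$P$ has the states
$P^\top=P\cup\{\top\}$, where~$\top$ is fresh and accepts no input. Its
must-transitions are those of~$P$, together with $p\must{i}\{\top\}$
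whenever $p\in P^\top$ does not accept~$i$. For $x\in A\cup\{\eps\}$, we
define the \emph{successor sets} $\aft{\top}{x}=\{\top\}$ and, for
$p\in P$,
\[
  \aft{p}{x}=
  \begin{cases}
    \{p'\mid p\weak{x}p'\} & \text{if } x\in O\cup\{\eps\},\\
    \text{the target of the unique $x$-must-transition of $p$}
       & \text{if } x\in I.
  \end{cases}
\]
\end{defi}

\noindent
Acceptance always refers to the original MIA. By~(M1) and~(M2), the set
$\aft{p}{i}$ consists of the $i$-may-successors of~$p$ if~$p$
accepts~$i$, and is~$\{\top\}$ otherwise. In the completion we therefore
have, for every action~$a$:
\begin{equation}
\label{eq:sub}
  p\must{a}P' \quad\text{implies}\quad
  \emptyset\neq P'\subseteq\aft{p}{a}.
\end{equation}

\begin{defi}[Simulation]
For~$P,Q$ as in Def.~\ref{def:ref}, a relation
$\Rel\subseteq P^\top\times Q^\top$ is a \emph{simulation} if every
$(p,q)\in\Rel$ satisfies, in the completions:

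\smallskip
\begin{tabular}{@{}ll}
(S0) & if $p=\top$, then $q=\top$;\\
(S1) & $\aft{p}{x}\le_\Rel\aft{q}{x}$ for all $x\in A\cup\{\eps\}$;\\
(S2) & if $q\must{a}Q'$, then $p\must{a}P'$ for some $P'\le_\Rel Q'$.
\end{tabular}
\end{defi}

\noindent
Note that~(S1) and~(S2) are \emph{the same condition} for an input~$i$,
because the only $i$-must-transitions are $p\must{i}\aft{p}{i}$ and
$q\must{i}\aft{q}{i}$. This is how input-determinism~(M2) enters our
proofs.

\begin{lem}[Refinement is Simulation]
\label{lem:sim}
For $p\in P$ and $q\in Q$, we have $p\refs q$ if and only if some
simulation contains $(p,q)$.
\end{lem}

\begin{proof}
``$\Longrightarrow$'': Add all pairs of $P^\top\times\{\top\}$ to a
refinement relation. Then~(S0) holds, and~(S1) and~(S2) are trivially
met whenever the set on the right is~$\{\top\}$. This settles the added
pairs and the added must-transitions. For the rest, (S2) is Cond.~(i)
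and includes~(S1) for inputs, while~(S1) for $x\in O\cup\{\eps\}$
follows by applying Cond.~(ii) along the path $p\weak{x}p'$.

``$\Longleftarrow$'': Restrict a simulation to $P\times Q$. Cond.~(ii)
follows from~(S1), as $p'\in\aft{p}{\hat\alpha}$. Cond.~(i) follows
from~(S2): since $\top\notin Q'$, (S0) gives $\top\notin P'$, so the
matching transition belongs to~$P$.
\end{proof}

\noindent
Identities, unions and compositions of simulations are simulations.
Hence, $\refs$ is a preorder, and it extends to the largest simulation
between completions. We denote this extension by~$\refs$ as well and
abbreviate~$\le_\refs$ by~$\le$.

\section{Operators on Modal Interface Automata}
\label{sec:ops}

For conjunction and for parallel composition we proceed in the same
order. We recall the operator, describe it by successor sets in a lemma
that does not mention refinement, and derive the theorem. Each rule with
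digit~1 in its name has a mirror image with digit~2, which is part of
the definition but is not displayed.

\subsection{Conjunction on MIA}

\begin{defi}[Conjunction on MIA~\cite{LV13}]
\label{def:and}
Let~$P,Q$ be disjoint MIAs with the same inputs and the same outputs.
Their \emph{conjunctive product} has the states $(P\times Q)\cup P\cup
Q$, all transitions of~$P$ and~$Q$, and the following ones, where
$\alpha\in O\cup\{\tau\}$:

\medskip\noindent
\begin{tabular}{@{}llll}
(OMust1) & $(p,q)\must{o}P'\times\{q'\mid q\weak{o}q'\}$ & if &
  $p\must{o}P'$ and $q\weak{o}$\\
(IMust1) & $(p,q)\must{i}P'$ & if &
  $p\must{i}P'$ and $q$ does not accept $i$\\
(IMust3) & $(p,q)\must{i}P'\times Q'$ & if &
  $p\must{i}P'$ and $q\must{i}Q'$\\
(May1) & $(p,q)\may{\tau}(p',q)$ & if & $p\weak{\tau}p'$\\
(May3) & $(p,q)\may{\alpha}(p',q')$ & if &
  $p\weak{\alpha}p'$ and $q\weak{\alpha}q'$\\
(IMay1) & $(p,q)\may{i}p'$ & if &
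  $p\may{i}p'$ and $q$ does not accept $i$\\
(IMay3) & $(p,q)\may{i}(p',q')$ & if & $p\may{i}p'$ and $q\may{i}q'$
\end{tabular}

\medskip\noindent
The \emph{inconsistent} states form the least $F\subseteq P\times Q$
such that:

\medskip\noindent
\begin{tabular}{@{}llll}
(F1) & $(p,q)\in F$ & if & $p\must{o}$ but not $q\weak{o}$\\
(F3) & $(p,q)\in F$ & if & $(p,q)\must{a}Z$ for some $Z\subseteq F$
\end{tabular}

\medskip\noindent
To obtain $P\wedge Q$, delete the states in~$F$ with their outgoing
transitions and incoming may-transitions, and replace each remaining
must-target~$Z$ by $Z\setminus F$. For $(p,q)\in(P\times Q)\setminus F$,
the state $(p,q)$ is written $p\wedge q$ and said to be \emph{defined}.
\end{defi}

\noindent
The result is a MIA, since~(M1) and~(M2) are inherited and~(F3) keeps
must-targets non-empty.

We now identify $p\in P$ with $(p,\top)$, $q\in Q$ with $(\top,q)$,
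and~$\top$ with $(\top,\top)$, so that
$(P\wedge Q)^\top=(P^\top\times Q^\top)\setminus F$. The
\emph{$a$-obligations} of $(p,q)\in P^\top\times Q^\top$ are the sets
\[
  P'\times\aft{q}{a}\ \text{ for } p\must{a}P'
  \qquad\text{and}\qquad
  \aft{p}{a}\times Q'\ \text{ for } q\must{a}Q',
\]
where must-transitions are taken in the completions. Obligations may be
empty. In these terms, the eleven transition rules and three
inconsistency rules read as follows.

\begin{lem}[Conjunction is a Product]
\label{lem:and}
\mbox{}
\begin{enumerate}[(a)]
\item $F$ is the least subset of $P\times Q$ that contains each pair of
  $P\times Q$ having an obligation included in that subset.
\item The $a$-must-targets of $(p,q)\in(P\wedge Q)^\top$ are exactly the
  sets $Z\setminus F$, where~$Z$ is an $a$-obligation of $(p,q)$.
\item For $(p,q)\in(P\wedge Q)^\top$, we have
  $\aft{(p,q)}{x}=(\aft{p}{x}\times\aft{q}{x})\setminus F$.
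\end{enumerate}
\end{lem}

\begin{proof}
A pair with a component~$\top$ is a copy of its other component and
reaches only such copies. It satisfies~(b) and~(c) because all successor
sets and must-targets of~$\top$ are~$\{\top\}$. So let
$(p,q)\in P\times Q$.

The only $i$-obligation is $\aft{p}{i}\times\aft{q}{i}$. It is the
target given by (IMust1)--(IMust3) or, if neither state accepts~$i$, the
target~$\{\top\}$ given by completion. The non-empty $o$-obligations are
the targets given by (OMust1) and (OMust2), and the premises of~(F1)
and~(F2) say that some $o$-obligation is empty. This proves~(a) and~(b),
and also~(c) for inputs.

Let $x\in O\cup\{\eps\}$. By (May1)--(May3), a path
$(p,q)\weak{x}(p',q')$ projects to paths $p\weak{x}p'$ and
$q\weak{x}q'$. Conversely, the same rules reach each pair in
$\aft{p}{x}\times\aft{q}{x}$ from $(p,q)$ by a single transition, except
possibly $(p,q)$ itself when $x=\eps$. Such a path has no intermediate
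states, so it survives if its ends lie outside~$F$.
\end{proof}

\begin{thm}[$\wedge$ is And]
\label{thm:and}
Let $p\in P$ and $q\in Q$. \emph{(i)}~The state $p\wedge q$ is defined
if and only if some state~$r$ of some MIA satisfies $r\refs p$ and
$r\refs q$. \emph{(ii)}~If it is defined, then every state~$r$ of every
MIA satisfies $r\refs p\wedge q$ if and only if $r\refs p$ and
$r\refs q$.
\end{thm}

\begin{proof}
\emph{Projection.} Relate each $(p,q)\in(P\wedge Q)^\top$ to~$p$. This
is a simulation: (S0) is clear, (S1) holds by Lemma~\ref{lem:and}(c),
and $p\must{a}P'$ is matched by the target
$(P'\times\aft{q}{a})\setminus F$ of Lemma~\ref{lem:and}(b). Thus, a
defined $p\wedge q$ refines~$p$ and, by symmetry, $q$. By transitivity,
so does every $r\refs p\wedge q$.

\emph{Pairing.} It remains to show that $r\refs p$ and $r\refs q$ imply
that $p\wedge q$ is defined and $r\refs p\wedge q$. For a MIA~$R$, let
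\[
  \Rel=\{(r,(p,q))\in R^\top\times(P^\top\times Q^\top)\mid
         r\refs p \text{ and } r\refs q\}.
\]
Then $X\le Y$ and $X\le Y'$ imply $X\le_\Rel Y\times Y'$. Hence, for
$(r,(p,q))\in\Rel$:
\begin{enumerate}[(1)]
\item $\aft{r}{x}\le_\Rel\aft{p}{x}\times\aft{q}{x}$ for all~$x$,
  by~(S1).
\item For each $a$-obligation~$Z$ of $(p,q)$, there is $r\must{a}R'$
  with $R'\le_\Rel Z$. Indeed, if, say, $Z=P'\times\aft{q}{a}$, then~(S2)
  provides $R'\le P'$, and $R'\subseteq\aft{r}{a}\le\aft{q}{a}$
  by~\eqref{eq:sub} and~(S1).
\end{enumerate}
Let~$W$ be the range of~$\Rel$. As $R'\neq\emptyset$ in~(2), every
obligation of a pair in~$W$ meets~$W$. So $F\setminus W$ is still closed
under the rule of Lemma~\ref{lem:and}(a), and $F\cap W=\emptyset$ by
minimality. We may therefore subtract~$F$ from the right-hand sides
in~(1) and~(2). By Lemma~\ref{lem:and}(c) and~(b), they become~(S1)
and~(S2) for~$\Rel$ as a relation between~$R^\top$ and
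$(P\wedge Q)^\top$. Finally, (S0) holds since $r=\top$ forces
$p=q=\top$.
\end{proof}

\noindent
The case $I=\emptyset$ is the conjunction theorem for disjunctive Modal
Transition Systems~\cite[Thm.~3.5]{LV13}, since no state of $P\cup Q$ is
then reachable from a pair.

\subsection{Disjunction on MIA}

Disjunction deletes no states and needs no completion. The argument
below is essentially the original one.

\begin{defi}[Disjunction on MIA~\cite{LV13}]
For~$P,Q$ as in Def.~\ref{def:and}, the MIA $P\vee Q$ extends the union
of~$P$ and~$Q$ by states $p\vee q$, for $p\in P$ and $q\in Q$, with
these transitions:

\medskip\noindent
\begin{tabular}{@{}llll}
(Must) & $p\vee q\must{a}P'\cup Q'$ & if &
  $p\must{a}P'$ and $q\must{a}Q'$\\
(May1) & $p\vee q\may{\alpha}p'$ & if &
  $p\may{\alpha}p'$, and $q$ accepts $\alpha$ in case $\alpha\in I$
\end{tabular}
\end{defi}

\begin{thm}[$\vee$ is Or]
\label{thm:or}
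For $p\in P$, $q\in Q$ and any state~$r$ of a MIA, $p\vee q\refs r$ if
and only if $p\refs r$ and $q\refs r$.
\end{thm}

\begin{proof}
The identity on~$P$ together with $(p,p\vee q)$ is a refinement
relation. So $p\refs p\vee q$ and, likewise, $q\refs p\vee q$, and
transitivity gives ``only if''. Conversely, let $p\refs r$ and
$q\refs r$. If $r\must{a}R'$ is matched by~$P'$ from~$p$ and by~$Q'$
from~$q$, then it is matched by $P'\cup Q'$ from $p\vee q$. Each output-
or $\tau$-may-transition of $p\vee q$ is one of~$p$ or of~$q$, and is
thus matched by~$r$. Hence, adding $(p\vee q,r)$ to~$\refs$ gives a
refinement relation.
\end{proof}

\begin{cor}
\label{cor:mono}
Let $p\refs q$. Then $p\vee r\refs q\vee r$. If $p\wedge r$ is defined,
then so is $q\wedge r$, and $p\wedge r\refs q\wedge r$.
\end{cor}

\begin{proof}
Both~$p$ and~$r$ refine $q\vee r$, and $p\wedge r$ refines both~$q$
and~$r$. Apply Thms.~\ref{thm:or} and~\ref{thm:and}.
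\end{proof}

\subsection{Parallel Composition on MIA}

\begin{defi}[Parallel Composition on MIA~\cite{LV13}]
\label{def:par}
MIAs~$P$ and~$R$ are \emph{composable} if each \emph{shared} action,
i.e., each element of $A_P\cap A_R$, is an output of one and an input of
the other. Their \emph{product} $P\otimes R$ has the states $P\times R$,
the unshared inputs as~$I$, the unshared outputs as~$O$, and these
transitions:

\medskip\noindent
\begin{tabular}{@{}llll}
(Must1) & $(p,r)\must{a}P'\times\{r\}$ & if &
  $p\must{a}P'$ and $a\notin A_R$\\
(May1) & $(p,r)\may{\alpha}(p',r)$ & if &
  $p\may{\alpha}p'$ and $\alpha\notin A_R$\\
(May3) & $(p,r)\may{\tau}(p',r')$ & if &
  $p\may{a}p'$ and $r\may{a}r'$ for some action $a$
\end{tabular}

\medskip\noindent
A may-transition of the product is \emph{autonomous} if its label is in
$O\cup\{\tau\}$. A pair is an \emph{error state} if one component has a
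may-transition for a shared output that the other does not accept. It is
\emph{incompatible} if zero or more autonomous transitions lead from it
to an error state, and \emph{compatible} otherwise.

To obtain $P\pc R$, \emph{prune} the product: delete the incompatible
states, all transitions that have such a state as source or among their
targets, and all may-transitions underlying a deleted must-transition. A
compatible pair $(p,r)$ is written $p\pc r$.
\end{defi}

\noindent
At a compatible state, pruning keeps all or none of the transitions for
any given input, by~(M2). The autonomous successors of the state are
compatible, so by~(M1) none of its output-must-transitions is deleted.
Hence, $P\pc R$ is a MIA, and
\begin{equation}
\label{eq:auto}
  \text{every autonomous path starting in a compatible state survives
  pruning.}
\end{equation}

To describe this operator by successor sets, we let a component idle on
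foreign actions: $\aft{p}{a}=\{p\}$ for $a\notin A_P$. Clearly, (S1)
remains true for such labels. For $x\in O_P\cup O_R\cup\{\eps\}$, an
\emph{$x$-move} leads from $(p,r)\in P^\top\times R^\top$ to any pair in
$\aft{p}{x}\times\aft{r}{x}$. We put $\bar x=\eps$ if~$x$ is shared, and
$\bar x=x$ otherwise. A \emph{failure} is a pair with a
component~$\top$.

\begin{lem}[Moves]
\label{lem:moves}
Let $(p,r)\in P\times R$.
\begin{enumerate}[(a)]
\item Each autonomous transition $(p,r)\may{\alpha}(p',r')$ is an
  $x$-move with $\bar x=\hat\alpha$.
\item If $(p,r)$ is compatible and has an $x$-move to $(p',r')$, then
  $(p',r')$ is a compatible pair of $P\times R$, and
  $p\pc r\weak{\bar x}p'\pc r'$.
\item $(p,r)$ is incompatible if and only if some sequence of moves
  leads from it to a failure.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $x=\hat\alpha$ for (May1) and (May2), and $x=a$ for (May3).

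(b) By~\eqref{eq:auto}, it suffices to find a path
$(p,r)\weak{\bar x}(p',r')$ in the product. If~$x$ is not shared,
interleave the paths of the components. Otherwise, $x$ is an output of,
say,~$P$, and $p\weak{\eps}p''\may{x}p'$. Then
$(p,r)\weak{\eps}(p'',r)$, so $(p'',r)$ is not an error state. Thus, $r$
accepts~$x$, whence $r\may{x}r'$, and (May3) completes the path.

(c) At an error state, the unaccepted output gives a move to a failure.
Together with~(a), this shows ``only if''. Part~(b) shows ``if''.
\end{proof}

\begin{thm}[Compositionality of Parallel Composition]
\label{thm:par}
Let $P,Q,R$ be MIAs with states $p,q,r$, resp., where $p\refs q$ and
where~$Q$ and~$R$ are composable. Then:
\begin{enumerate}[(a)]
\item $P$ and~$R$ are composable.
\item If $(q,r)$ is compatible, then so is $(p,r)$, and
  $p\pc r\refs q\pc r$.
\end{enumerate}
\end{thm}

\begin{proof}
Part~(a) holds because~$P$ and~$Q$ have the same alphabets. For~(b),
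write $(p,r)\preceq(q,r)$ whenever $p\in P^\top$, $q\in Q^\top$,
$r\in R^\top$ and $p\refs q$. By~(S1):
\begin{equation}
\label{eq:step}
  \text{if $s\preceq t$ and $s$ has an $x$-move to $s'$, then $t$ has an
  $x$-move to some $t'\succeq s'$.}
\end{equation}
By~(S0), any pair above a failure is a failure. So if~$s$ reaches a
failure by moves, then so does every $t\succeq s$. By
Lemma~\ref{lem:moves}(c), \emph{every state of $P\otimes R$ below a
compatible state of $Q\otimes R$ is compatible.}

It remains to check that~$\preceq$, restricted to compatible states, is
a refinement relation. Let $s=p\pc r\preceq q\pc r=t$.
\begin{enumerate}[(i)]
\item Let $t\must{a}Z$. Either $Z=Q'\times\{r\}$ with $q\must{a}Q'$, and
  we put $Y=P'\times\{r\}$ for a matching $p\must{a}P'\le Q'$; or
  $Z=\{q\}\times R'$, and we put $Y=\{p\}\times R'$. Then $s\must{a}Y$
  in the product, and $Y\le_\preceq Z$. All states in~$Z$ are
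  compatible, hence so are all states in~$Y$, and the transition
  survives pruning.
\item An autonomous transition $s\may{\alpha}s'$ is an $x$-move with
  $\bar x=\hat\alpha$, by Lemma~\ref{lem:moves}(a). Take $t'\succeq s'$
  from~\eqref{eq:step}. By Lemma~\ref{lem:moves}(b), $t'$ is compatible
  and $t\weak{\hat\alpha}t'$ in $Q\pc R$. \qedhere
\end{enumerate}
\end{proof}

\noindent
All three operators are defined symmetrically, so Cor.~\ref{cor:mono}
and Thm.~\ref{thm:par} also apply to their second arguments. Thus,
$\refs$ is a precongruence for each of them.

\subsection{Embedding of IA into MIA}

An IA is a labelled transition system over inputs, outputs and~$\tau$,
in which a state has at most one transition per input. IA-refinement
$\refs_{\mathrm{IA}}$ is the largest relation in which the refining
state matches the other's input transitions immediately and has its own
output- and $\tau$-transitions matched weakly. IA-parallel composition
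is the construction of Def.~\ref{def:par} with one kind of transition,
given by the may-rules. IA-conjunction has the states
$(P\times Q)\cup P\cup Q$ and inherits the transitions of~$P$ and~$Q$;
its pairs interleave $\tau$-transitions, synchronize on outputs, and
treat inputs as in (IMay1)--(IMay3)~\cite[Sec.~2]{LV13}.

The embedding~$[P]$ of an IA~$P$ turns each transition into a
may-transition, and each input transition also into a must-transition
with a singleton target. We write~$[p]$ for the state~$p$ of~$[P]$.

\begin{thm}[IA-Embedding is a Homomorphism]
For states~$p,q$ of IAs with suitable alphabets:
\emph{(a)}~$p\refs_{\mathrm{IA}}q$ if and only if $[p]\refs[q]$;
\emph{(b)}~$[p]\pc[q]$ is defined if and only if $p\pc q$ is, and it
then equals $[p\pc q]$;
\emph{(c)}~$[p]\wedge[q]$ is defined, and it and $[p\wedge q]$ refine
each other.
\end{thm}

\begin{proof}
The must-transitions of an embedded IA are just its input transitions.
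So Defs.~\ref{def:ref} and~\ref{def:par} specialize to the
IA-definitions, which gives~(a) and~(b). For~(c), there are no
output-must-transitions, so no obligation is empty and $F=\emptyset$.
Hence, $[P]\wedge[Q]$ and $[P\wedge Q]$ have the same states. In both,
$\aft{(p,q)}{x}=\aft{p}{x}\times\aft{q}{x}$, by Lemma~\ref{lem:and}(c)
and by the definition of IA-conjunction, resp. These sets also determine
all must-transitions, so the identity is a simulation in both
directions.
\end{proof}

\section{Conclusions and Future Work}

We have reproved the main results on MIA for the original operators and
without further assumptions. The difference between inputs, outputs and
internal steps is absorbed into the successor sets, and each operator's
may-rules are inspected only in a lemma that is independent of
refinement. What remains are two familiar facts about simulations: they
pair into products, which gives conjunction, and they preserve
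reachability, which gives compatibility.

Our argument uses that must-transitions are matched immediately, as
in~\cite{LV13}. The variants in~\cite{LVF15,BFLV16} have internal
must-transitions and match must-transitions weakly. We have not treated
these variants, and it would be interesting to see whether they admit
equally short product descriptions.

\begin{thebibliography}{BFLV16}

\bibitem[BCK11]{BCK11}
N.~Bene\v{s}, I.~\v{C}ern\'a, and J.~K\v{r}et\'{\i}nsk\'y.
Modal transition systems: Composition and LTL model checking.
In \emph{ATVA}, volume 6996 of \emph{LNCS}, pages 228--242. Springer,
2011.

\bibitem[BFLV16]{BFLV16}
F.~Bujtor, S.~Fendrich, G.~L\"uttgen, and W.~Vogler.
Nondeterministic modal interfaces.
\emph{Theoret.\ Comp.\ Sc.}, 642:24--53, 2016.

\bibitem[BRT04]{BRT04}
M.~van der Bijl, A.~Rensink, and J.~Tretmans.
Compositional testing with ioco.
In \emph{FATES 2003}, volume 2931 of \emph{LNCS}. Springer, 2004.

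\bibitem[BV12]{BV12}
F.~Bujtor and W.~Vogler.
Interface automata with error states.
Report 2012-09, Institut f\"ur Informatik, Universit\"at Augsburg, 2012.

\bibitem[CCJK12]{CCJK12}
T.~Chen, C.~Chilton, B.~Jonsson, and M.~Kwiatkowska.
A compositional specification theory for component behaviours.
In \emph{ESOP}, volume 7211 of \emph{LNCS}, pages 148--168. Springer,
2012.

\bibitem[dH05]{dH05}
L.~de Alfaro and T.A. Henzinger.
Interface-based design.
In \emph{Engineering Theories of Software-Intensive Systems}, volume 195
of \emph{NATO Science Series}. Springer, 2005.

\bibitem[FL19]{FL19}
S.~Fendrich and G.~L\"uttgen.
A generalised theory of Interface Automata, component compatibility and
error.
\emph{Acta Informatica}, 56, 2019.

\bibitem[Jan20]{Jan20}
R.~Janssen.
Combining partial specifications using alternating interface automata.
arXiv:2002.08754, 2020.

\bibitem[Lar90]{Lar90}
K.G. Larsen.
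Modal specifications.
In \emph{Automatic Verification Methods for Finite State Systems},
volume 407 of \emph{LNCS}, pages 232--246. Springer, 1990.

\bibitem[LNW07]{LNW07}
K.G. Larsen, U.~Nyman, and A.~W\k{a}sowski.
Modal I/O automata for interface and product line theories.
In \emph{ESOP}, volume 4421 of \emph{LNCS}, pages 64--79. Springer,
2007.

\bibitem[LV13]{LV13}
G.~L\"uttgen and W.~Vogler.
Modal Interface Automata.
\emph{Logical Methods in Computer Science}, 9(3:4):1--28, 2013.
arXiv:1306.3050.

\bibitem[LVF15]{LVF15}
G.~L\"uttgen, W.~Vogler, and S.~Fendrich.
Richer interface automata with optimistic and pessimistic compatibility.
\emph{Acta Informatica}, 52(4--5):305--336, 2015.

\bibitem[Mil89]{Mil89}
R.~Milner.
\emph{Communication and Concurrency}.
Prentice Hall, 1989.

\bibitem[TSBL13]{TSBL13}
S.~Tripakis, C.~Stergiou, M.~Broy, and E.A. Lee.
Error-completion in interface theories.
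In \emph{SPIN}, LNCS. Springer, 2013.

\end{thebibliography}

\end{document}
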